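# A short proof of Aubry's entropy bound under integral Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aubry bounded the volume entropy of a closed manifold whose Ricci curvature is almost bounded below in $L^p$, $p>n/2$. We prove his theorem, with smaller constants, by integrating the Riccati inequality against one weight: an exponential of the distance, divided by a fractional power of its Poincaré series. The result is an entropy inequality with no smallness hypothesis, which also implies the refinement of Chen and Wei. Aubry's comparison of means on covers, on which the earlier proofs rest, becomes a consequence.

## 1. Introduction

Throughout, $M$ is a closed connected Riemannian manifold of dimension $n\ge2$ with $\operatorname{Diam}M\le D$, and $p>n/2$. We write $\langle f\rangle$ for the mean of $f$ over $M$, and $\underline{\mathrm{Ric}}$ for the least eigenvalue of the Ricci tensor. For $k\le0$ put
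$$
a_k=(n-1)\sqrt{|k|},\qquad \rho_k=\big((n-1)k-\underline{\mathrm{Ric}}\big)_+,\qquad \|\rho_k\|_p=\langle\rho_k^p\rangle^{1/p}.
$$
In particular $\rho_0=\underline{\mathrm{Ric}}_-$.

Let $\pi:X\to M$ be a connected Riemannian cover and let $o\in X$ be any point. Put
$$
r=d(o,\cdot),\qquad B_R=\{r<R\},\qquad V(R)=\operatorname{Vol}B_R,\qquad h=\limsup_{R\to\infty}\frac{\log V(R)}{R}.
$$
The number $h$ is finite because the curvature of $X$ is bounded. For the universal cover it is the volume entropy $\operatorname{Ent}(M)$.

### Known results

Aubry [2, Theorem 1.2, Remark 1.3 and Lemma 1.1] proved the following two statements, assuming that $D^2\|\rho_k\|_p$ is at most a positive constant depending only on $n$, $p$ and $\sqrt{|k|}D$.

**(A) Entropy bound.**
$$
\operatorname{Ent}(M)\le C(p,n)\,e^{a_kD/p}\,\|\rho_0\|_p^{1/2},\qquad 
C(p,n)^{2p}=2\cdot3^{n+1}\left(\frac{4p(p-1)(n-1)}{(2p-1)(2p-n)}\right)^{p-1}.
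$$

**(B) Comparison of means.** If the cover is normal, $R\ge3D$, and $f\ge0$ is measurable on $M$, then
$$
\Lambda^{-1}\langle f\rangle\le\frac1{V(R)}\int_{B_R}f\circ\pi\le\Lambda\langle f\rangle,\qquad \Lambda=3^{n+1}e^{2a_kD}.
$$

Under the same kind of hypothesis, Chen and Wei [4] proved a bound with the optimal leading term.

**(C) Refined entropy bound.**
$$
\operatorname{Ent}(M)\le a_k+c(n,p,k,D)\,\|\rho_k\|_p^{1/2}.
$$

The difficulty is that an integral curvature bound on $M$ does not obviously pass to balls of $X$. The proofs in [2] and [4] overcome it in four steps.

1. Construct star-shaped domains of $X$ that cover $M$ with constant multiplicity [1].
2. Prove a volume comparison theorem for star-shaped sets [1], starting from the Riccati computation of Petersen and Wei [10].
3. Deduce (B).
4. Insert (B) into an estimate of $\operatorname{Vol}\partial B_R/\operatorname{Vol}B_R$ for large $R$.

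For step 4, Aubry uses a theorem of Gallot [5], while Chen and Wei give a direct argument. Theirs is the simplest proof I know, and it quotes (B). Kato-type curvature bounds can also be lifted to covers, using the heat semigroup [3], but that route needs heat kernel estimates.

### What is new

We keep only the Riccati computation, which we reprove. Steps 1–4 are replaced by a choice of weight. Put
$$
q=2p-1,\qquad K=\frac qp\left(\frac{q(p-1)(n-1)}{p(2p-n)}\right)^{p-1}.
$$
In the following theorems $k\le0$ is arbitrary, and the cover need not be normal.

**Theorem 1.** *For every $t$ with $a_k<t\le h$,*
$$
t\,(t-a_k)^{2p-1}\le K\,e^{tD}\,\|\rho_k\|_p^p. \tag{1}
$$

It is essential that (1) holds for all such $t$. The case $t=h$ alone could not bound $h$, because the right side grows exponentially.

**Theorem 2.** *Let $\zeta=(3Ke^{a_kD})^{-1/p}$, and suppose that $D^2\|\rho_k\|_p\le\zeta$. Then $h<a_k+1/D$, and for every $l\le0$,*
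$$
h\le a_l+(3K)^{1/(2p)}\,e^{a_kD/(2p)}\,\|\rho_l\|_p^{1/2}. \tag{2}
$$

Taking $l=k$ gives (C). Taking $l=0$ gives (A), with half the exponent and a smaller constant. Indeed $q/p<2<4p/q$, so $3^{n+1}K<C(p,n)^{2p}$. Like Aubry's constant, $(3K)^{1/(2p)}$ tends to the sharp value $\sqrt{n-1}$ as $p\to\infty$.

**Theorem 3.** *If $D^2\|\rho_k\|_p\le\zeta/48$, then (B) holds, with the same $\Lambda$, for every connected Riemannian cover.*

The new contributions are Theorem 1, its proof, and the deduction of (A), (B) and (C) from it. The proof of the entropy bounds is complete at the end of Section 3. Section 4 is needed only for (B).

Bounds on simplicial volume follow from (2) and Gromov's inequalities [6], exactly as in [2]. A recent preprint [8] announces a bound on simplicial volume by $\int_M\mathrm{Scal}_-^{n/2}$ for $n\ge3$. That statement does not concern entropy, and we do not use it.

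Modifying a Poincaré series near its critical exponent, so that mass escapes to infinity, is an idea of Patterson [9]. Ledrappier and Wang [7] used Patterson–Sullivan measures to study entropy under pointwise Ricci bounds. The additional ingredient here is the division by a fractional power of the series.

## 2. Two elementary lemmas

Fix $k\le0$, and write $a=a_k$ and $\rho=\rho_k\circ\pi$. Integrals without a stated domain are over $X$.

### Integration by parts along rays

In polar coordinates at $o$, the volume element is $\theta(r,v)\,dr\,dv$ on $0<r<c(v)$, where $c(v)\in(0,\infty]$ is the cut distance. This region has full measure in $X$. A prime denotes $\partial/\partial r$.

The mean curvature $m=\theta'/\theta$ of the distance spheres satisfies $m=(n-1)/r+O(r)$ as $r\to0$. It also satisfies the Riccati inequality
$$
m'+\frac{m^2}{n-1}\le-\mathrm{Ric}(\partial_r,\partial_r)\le\frac{a^2}{n-1}+\rho .
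$$
Put
$$
m_0=a+\frac{n-1}{r},\qquad \psi=(m-m_0)_+ .
$$
The next lemma is a form of the computation in [10, Lemma 2.2] and [1, Lemma 4.1].

**Lemma 4.** *Let $u\ge0$ be locally Lipschitz on $X$, with $u'$ integrable. Then*
$$
-\int u'\le\int\Big(a+\frac{n-1}{r}+\psi\Big)u. \tag{3}
$$
*If moreover $u'\le0$ almost everywhere, then*
$$
-\int\psi^q\,u'\le K\int\rho^p\,u. \tag{4}
$$

*Proof.* We have
$$
m_0'+\frac{m_0^2}{n-1}=\frac{a^2}{n-1}+\frac{2a}r\ge\frac{a^2}{n-1}.
$$
Subtract this from the Riccati inequality. Where $\psi>0$, we get
$$
\psi'\le\rho-\frac{m^2-m_0^2}{n-1}\le\rho-\frac{m\psi}{n-1}.
$$
At such points $m\ge\psi$, so
$$
\frac{(\psi^q\theta)'}{\theta}=q\psi^{q-1}\psi'+m\psi^q
\le q\rho\,\psi^{2p-2}-\frac{2p-n}{n-1}\,\psi^{2p}\le K\rho^p .
$$
The last step maximizes over $\psi$. The maximum is attained at $\psi^2=\frac{q(p-1)(n-1)}{p(2p-n)}\rho$. Since $q>1$, the function $\psi^q$ is $C^1$ in $r$, with derivative zero where $\psi=0$. Thus on all of $(0,c(v))$,
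$$
\theta'\le(m_0+\psi)\theta,\qquad(\psi^q\theta)'\le K\rho^p\theta .
$$

Both inequalities have the form $F'\le G$, with $F,G\ge0$ and $F(0+)=0$. For $0<\delta<T<c(v)$, integrate by parts and discard the term $-(uF)(T)\le0$:
$$
-\int_\delta^Tu'F\,dr\le(uF)(\delta)+\int_\delta^TuG\,dr .
$$
Let $\delta\to0$ and $T\to c(v)$, and integrate over $v$. The left side converges by dominated convergence for (3), and by monotone convergence for (4). ∎

### Sums over fibres

Let $y,y'\in M$. Lifting a shortest path from $y$ to $y'$ gives
$$
\text{a bijection }\pi^{-1}(y)\to\pi^{-1}(y')\text{ that moves each point by at most }d(y,y'). \tag{5}
$$

**Lemma 5.** *Let $\phi>0$ be integrable on $X$, and suppose that $\log\phi$ is $s$-Lipschitz. Then*
$$
P(y)=\sum_{z\in\pi^{-1}(y)}\phi(z)
$$
*is finite, and $\log P$ is $s$-Lipschitz on $M$. For $0<t\le s$, the weight*
$$
w=\frac{\phi}{(P\circ\pi)^{1-t/s}}
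$$
*has total mass $\int_MP^{t/s}$, and every measurable $f\ge0$ on $M$ satisfies*
$$
\int(f\circ\pi)\,w\le e^{tD}\langle f\rangle\int w. \tag{6}
$$

*Proof.* By (5), $P(y')\le e^{s\,d(y,y')}P(y)$ for all $y,y'$. Since $\int_MP=\int\phi<\infty$, it follows that $P$ is finite everywhere and that $\log P$ is $s$-Lipschitz. Summing over fibres gives
$$
\int(f\circ\pi)\,w=\int_MfP^{t/s}.
$$
Now (6) follows from $\max P^{t/s}\le e^{tD}\min P^{t/s}$. ∎

## 3. The entropy bound

By the definition of $h$, the integral $\int e^{-sr}$ is finite for $s>h$. It is infinite for $0<s<h$, since it is at least $e^{-sR}V(R)$ for every $R$.

**Proof of Theorem 1.** Fix $0<\varepsilon<t/2$, and put $s=h+\varepsilon$ and $\tau=t-2\varepsilon$. For $j\ge1$ let
$$
\phi_j=\min\big\{e^{-(h-\varepsilon)r},\ j\,e^{-(h+\varepsilon)r}\big\}.
$$
This function is integrable and at most $1$, and its logarithm is $s$-Lipschitz. Let $P_j$ and $w_j$ be given by Lemma 5. Let $\mu_j$ be the probability measure on $X$ with density proportional to $w_j$.

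*The weight decays at rate at least $\tau$ along rays.* Since $\log (P_j\circ\pi)$ is $s$-Lipschitz, almost everywhere we have
$$
(\log w_j)'\le-(h-\varepsilon)+\Big(1-\frac ts\Big)s=-\tau .
$$
Also $|w_j'|\le2s\,w_j$, so Lemma 4 applies to $u=w_j$. By (4) and (6),
$$
\tau\int\psi^q\,d\mu_j\le K\int\rho^p\,d\mu_j\le Ke^{tD}\|\rho_k\|_p^p .
$$
Then (3) and Hölder's inequality give
$$
\tau\le a+(n-1)\int\frac{d\mu_j}{r}+\left(\frac{Ke^{tD}\|\rho_k\|_p^p}{\tau}\right)^{1/q}. \tag{7}
$$

*The middle term tends to zero.* By monotone convergence, $\int_MP_j=\int\phi_j\to\infty$. Since $\max P_j\le e^{sD}\min P_j$, we get $\min P_j\to\infty$. Hence $w_j\le1$ for large $j$, while $\int w_j=\int_MP_j^{t/s}\to\infty$. The function $1/r$ is locally integrable because $n\ge2$. So for every $R>0$,
$$
\limsup_{j\to\infty}\int\frac{d\mu_j}{r}\le\frac1R+\lim_{j\to\infty}\frac{\int_{B_R}1/r}{\int w_j}=\frac1R .
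$$

Letting $j\to\infty$ in (7), and then $\varepsilon\to0$, gives (1). ∎

**Proof of Theorem 2.** Suppose that $h\ge a_k+1/D$. Then (1), with $t=a_k+1/D$, gives
$$
1\le D^{2p}\,t(t-a_k)^{2p-1}\le Ke^{a_kD+1}\zeta^p=\frac e3,
$$
which is false. Hence $h<a_k+1/D$, and so $e^{hD}\le3e^{a_kD}$.

If $h\le a_l$, then (2) is trivial. Otherwise apply Theorem 1 with $l$ in place of $k$ and with $t=h$:
$$
(h-a_l)^{2p}\le h(h-a_l)^{2p-1}\le3Ke^{a_kD}\|\rho_l\|_p^p .
$$
This is (2). ∎

## 4. Comparison of means

**Proof of Theorem 3.** The statement is scale invariant, so assume $D=1$.

*Reduction to a growth estimate.* Let $N_R(y)$ be the number of points of $\pi^{-1}(y)$ in $B_R$. Then $\int_MN_R=V(R)$. By (5), for all $y,y'\in M$,
$$
N_{R-1}(y')\le N_R(y)\le N_{R+1}(y').
$$
Average over $y'$, multiply by $f(y)$, and integrate over $y$:
$$
V(R-1)\langle f\rangle\le\int_{B_R}f\circ\pi\le V(R+1)\langle f\rangle .
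$$
It therefore suffices to prove
$$
V(R+1)\le\Lambda V(R)\qquad\text{for all }R\ge2. \tag{8}
$$

*Proof of (8).* Fix $R\ge2$ and put
$$
s=a+\frac n2+1,\qquad\phi=e^{-s(r-R)_+},\qquad W=\int\phi .
$$
Theorem 2 gives $h<a+1<s$, so $W$ is finite.

Let $u=\eta(r)\phi$, where $\eta$ is $0$ on $[0,R-2]$, is $1$ on $[R,\infty)$, and is affine in between. Regard $u$ as a function of $r$, and put $U(r)=\int_r^\infty u(x)\,dx$. Then $u'$ and $U'=-u$ are integrable on $X$, and almost everywhere
$$
u\le\phi,\qquad \frac ur\le\frac\phi2,\qquad -u'\ge s\phi\,\mathbf 1_{\{r\ge R\}}-\frac\phi2,\qquad U\le\Big(1+\frac1s\Big)\phi\le2\phi .
$$

Apply (4) to $U$. Then use (6) with $t=s$, in which case $w=\phi$. This gives
$$
\int\psi^qu\le2K\int\rho^p\phi\le2Ke^s\Big(\frac\zeta{48}\Big)^pW=\frac{2e^{n/2+1}}{3\cdot48^p}\,W\le4^{-q}W,
$$
where the last step uses $e^{n/2+1}<3^{p+1}$. By Hölder's inequality, $\int\psi u\le W/4$.

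Now apply (3) to $u$:
$$
s\big(W-V(R)\big)-\frac W2\le\Big(a+\frac{n-1}2+\frac14\Big)W .
$$
By the choice of $s$, this says that $W\le\frac43sV(R)$.

Finally, $\phi\ge e^{-s}$ on $B_{R+1}$, and $s\le e^{s-1}$. Hence
$$
\frac{V(R+1)}{V(R)}\le\frac43\,se^s\le\frac43\,e^{2a+n+1}\le3^{n+1}e^{2a}=\Lambda,
$$
because $(3/e)^{n+1}\ge(3/e)^3>4/3$. This proves (8). ∎
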